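\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\dcut}{{\sc $d$-Cut}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}
\newtheorem{nclaim}{Claim}
\counterwithin{nclaim}{theorem}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\enspace}{\hfill$\vartriangleleft$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{A Complete Dichotomy for Finding $d$-Cuts in $H$-Free Graphs for $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Complete Dichotomy for Finding $d$-Cuts}
\institute{}
\maketitle

\begin{abstract}
The \dcut{} problem asks for an edge cut of a graph that contains at most $d$ edges at each vertex. For $d\geq 2$, its complexity on $H$-free graphs was known for all graphs $H$ except, up to isolated vertices, $2P_4$, $P_6$ and $P_7$. We settle these cases for every $d\geq 2$. On $2P_4$-free graphs and on $P_6$-free graphs the problem is always polynomial-time solvable. On $P_7$-free graphs it is polynomial-time solvable if $d\leq 7$ and \NP-complete if $d\geq 8$. This completes the dichotomy. We also prove that $2$-{\sc Cut} is \NP-complete for line graphs. Together, these results answer all open questions in the concluding section of the paper by Lucke, Momeni, Paulusma and Smith that started the classification.
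\keywords{$d$-cut \and matching cut \and $H$-free graph \and line graph \and dichotomy}
\end{abstract}

\section{Introduction}\label{s-intro}

Let $G=(V,E)$ be a connected graph, and split $V$ into two non-empty parts $R$ and $B$. The edges between the parts form a {\it $d$-cut} if no vertex is incident with more than $d$ of them. For a fixed integer $d\geq 1$, the problem \dcut{} is to decide whether a given connected graph has a $d$-cut. The case $d=1$ is {\sc Matching Cut}, which Chv\'atal~\cite{Ch84} showed to be \NP-complete. Gomes and Sau~\cite{GS21} defined the general problem and showed that it is \NP-complete for each $d$.

\head{Our Focus.}
We study \dcut{} for $d\geq 2$ on {\it $H$-free} graphs, that is, on graphs with no induced subgraph isomorphic to a fixed graph $H$. We write $H\ssi H'$ if $H$ is an induced subgraph of $H'$. As usual, $P_t$ and $C_t$ are the path and the cycle on $t$ vertices, $K_{1,3}$ is the claw, $G_1+G_2$ is a disjoint union, and $sG$ consists of $s$ disjoint copies of $G$.

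\head{Our Goal.}
We want a full answer to the following question.

\medskip\noindent
{\it For which pairs $(d,H)$ with $d\geq 2$ can \dcut{} be solved in polynomial time on $H$-free graphs?}

\head{Existing Results.}
The question was first studied by Lucke, Momeni, Paulusma and Smith~\cite{LMPS24}. They gave algorithms for $P_5$-free and $(P_3+P_4)$-free graphs. They also proved hardness for $3P_2$-free graphs and, when $d\geq 3$, for line graphs, which are claw-free. Hardness of $2$-{\sc Cut} for claw-free graphs is due to Ahn et al.~\cite{AELPS25}, and hardness for graphs of large girth to Feghali et al.~\cite{FLPR25}. The state of the art is as follows.

\begin{theorem}[\cite{AELPS25,FLPR25,LMPS24}]\label{t-known}
Let $d\geq 2$. On $H$-free graphs, \dcut{} is
\begin{itemize}
\item polynomial-time solvable if $H\ssi sP_1+P_3+P_4$ or $H\ssi sP_1+P_5$ for some $s\geq 0$;
\item \NP-complete if $H$ contains an induced $K_{1,3}$, $3P_2$ or cycle.
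\end{itemize}
\end{theorem}

\noindent
Isolated vertices of $H$ do not affect polynomial-time solvability (see Lemma~\ref{l-p1}). This leaves $H\in\{2P_4,P_6,P_7\}$. These cases are posed in~\cite{LMPS24} and are again listed as open in~\cite{DEJPP25}. The complexity of $2$-{\sc Cut} on line graphs is also asked for in~\cite{LMPS24}.

For $d=1$ the picture is different. {\sc Matching Cut} is polynomial-time solvable on line graphs~\cite{Mo89} and on claw-free graphs~\cite{Bo09}. Lucke, Marchand and Olbrich~\cite{LMO25} showed the same for $P_8$-free and $(P_4+P_6)$-free graphs. Infinitely many cases remain open for $d=1$, and we do not address them.

\head{Our Results.}
We resolve the three open cases for all $d\geq 2$. In contrast to Theorem~\ref{t-known}, the resulting classification depends on $d$.

\begin{theorem}\label{t-main}
Let $d\geq 2$ and let $H$ be a graph. On $H$-free graphs, \dcut{} is polynomial-time solvable if, for some $s\geq 0$,
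\begin{itemize}
\item $H\ssi sP_1+2P_4$, or
\item $H\ssi sP_1+P_6$, or
\item $H\ssi sP_1+P_7$ and $d\leq 7$.
\end{itemize}
In all other cases it is \NP-complete.
\end{theorem}

\noindent
We also settle the missing case for line graphs.

\begin{theorem}\label{t-line}
The $2$-{\sc Cut} problem is \NP-complete for line graphs.
\end{theorem}

\noindent
The threshold between $d=7$ and $d=8$ arises as follows. In a $P_7$-free graph, after constantly many vertices have been guessed, either the problem breaks into parts of constant size or we find two large cliques on opposite sides of the cut. In the second case, the decided neighbours of an undecided vertex span a complete bipartite graph across the cut. Unless there is a trivial $d$-cut, these bipartite graphs are large or are shared by many undecided vertices. They can therefore overlap only in a few ways. For $d\leq 7$ the overlaps can be handled by {\sc $2$-Satisfiability}, while for $d\geq 8$ they can encode clauses with three literals.

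Section~\ref{s-prelim} fixes terminology. Section~\ref{s-poly} contains the algorithms. Section~\ref{s-np} contains the hardness proofs and the proof of Theorem~\ref{t-main}, and Section~\ref{s-con} lists some remaining questions.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. Let $G=(V,E)$ and $n=|V|$. For $S\subseteq V$, we write $G[S]$ for the induced subgraph, $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$. The set $S$ is {\it connected} if $G[S]$ is, and {\it dominating} if $N[S]=V$. Two disjoint sets are {\it complete} ({\it anticomplete}) to each other if all (none) of the edges between them are present. By a {\it constant} we mean a number that depends only on $d$.

A connected $P_7$-free graph has diameter at most $5$. A connected $P_4$-free graph on at least two vertices has a spanning complete bipartite subgraph~\cite{CLS81}, so every connected $P_4$-free graph has a dominating set of size at most $2$.

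We use the colouring language of~\cite{LMPS24}. A {\it red-blue $d$-colouring}, or {\it $d$-colouring} for short, is a partition $(R,B)$ of $V$ into non-empty sets of red and blue vertices such that each vertex has at most $d$ {\it opposite} neighbours, that is, neighbours of the other colour. Thus $d$-colourings correspond to $d$-cuts. An edge is {\it bichromatic} if its ends have different colours, and these ends are {\it boundary vertices}. We use the following facts about $d$-colourings without comment. A vertex with more than $d$ neighbours of one colour has that colour. A clique on at least $2d+1$ vertices is monochromatic. A red and a blue vertex have at most $2d$ common neighbours.

For $S\subseteq V$, let $S^+$ consist of $S$ and all opposite neighbours of vertices in $S$. Then $|S^+|\leq (d+1)|S|$.

A $d$-colouring $(R,B)$ is {\it connected} if $R$ and $B$ are both connected. The next argument appears in~\cite{LMPS24}.

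\begin{lemma}\label{l-conn}
A connected graph with a $d$-colouring has a connected $d$-colouring.
\end{lemma}

\begin{proof}
Recolour all components of $G[R]$ but one blue. Then recolour all blue components but one red. Neither step creates a bichromatic edge. Each component recoloured in the second step has a red neighbour, so the red set stays connected. \qed
\end{proof}

\begin{lemma}[\cite{LMPS24}]\label{l-p1}
Let $d\geq 2$. A polynomial-time algorithm for \dcut{} on $H$-free graphs yields one for $(H+P_1)$-free graphs.
\end{lemma}

\noindent
As in~\cite{LMPS24}, our algorithms branch on neighbourhoods. To {\it guess} a set $Y$ of constant size means to branch over all choices for $Y$, for the colours of its vertices, and for their at most $d$ opposite neighbours each. There are $n^{O(d|Y|)}$ branches, and each determines the colours on $N[Y]$. We always check a colouring before we return it, and we drop a branch as soon as a property that we rely on fails. It therefore suffices to analyse the branch that agrees with one fixed $d$-colouring.

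\section{Polynomial-Time Results}\label{s-poly}

We begin with $H=2P_4$.

\begin{theorem}\label{t-2p4}
For every $d\geq 2$, \dcut{} is polynomial-time solvable for $2P_4$-free graphs.
\end{theorem}

\begin{proof}
Let $G$ be a connected $2P_4$-free graph with a connected $d$-colouring $(R,B)$. If $G[R]$ is $P_4$-free, we guess a dominating set $D$ of $G[R]$ with $|D|\leq 2$. Then $R$ is the set of red vertices in $N[D]$, and we are done. The same applies to $G[B]$.

So let $P\subseteq R$ and $P'\subseteq B$ each induce a $P_4$, and put $Y=(P\cup P')^+$. As $R\setminus Y$ is anticomplete to $P'$, the graph $G[R\setminus Y]$ is $P_4$-free. So is $G[B\setminus Y]$. We call the components of these two graphs {\it pieces}.

If $G-Y$ is $P_4$-free, let $W=Y$. Otherwise, let $Q$ induce a $P_4$ in $G-Y$, and let $W$ be the union of $Y$, $Q^+$ and the at most four pieces that meet $Q$. Then $N[Q]\subseteq W$. In both cases $G-W$ is $P_4$-free.

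We guess $Y$. In the second case we also guess $Q^+$ and a dominating set $D_F$ with $|D_F|\leq 2$ for each piece $F$ that meets $Q$. The piece $F$ consists of the vertices of $N[D_F]\setminus Y$ that have the colour of $D_F$, and every vertex of $N(F)\setminus Y$ has the other colour. Hence we know $W$ and the colours on $N[W]$.

Each component of $G-W$ has a dominating set of size at most $2$. So we can list the $n^{O(d)}$ colourings of the component in which these dominating vertices have at most $d$ opposite neighbours. We select one that agrees with the known colours and leaves every vertex of the component with at most $d$ opposite neighbours in $G$. Such a colouring exists, since $(R,B)$ provides one. The choices for different components do not interact, as all neighbours of $W$ are already coloured. Both colours occur in $W$, so we obtain a $d$-colouring. \qed
\end{proof}

\head{Anchors and links.}
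We treat $P_6$ and $P_7$ together for as long as possible. Up to and including Lemma~\ref{l-ladder}, $G$ is a connected $P_7$-free graph and $(R,B)$ is a connected $d$-colouring of $G$.

An {\it anchor} is a connected set $X$ such that $X_R=X\cap R$ and $X_B=X\cap B$ are non-empty and connected, and every boundary vertex outside $N[X]$ has a neighbour of its own colour in $N[X]$.

\begin{lemma}\label{l-anchor}
There is an anchor of constant size.
\end{lemma}

\begin{proof}
Fix a bichromatic edge $xy$ with $x$ red. By symmetry, it suffices to find a connected set $X_R\subseteq R$ of constant size with $x\in X_R$ such that every red boundary vertex is at distance at most $2$ from $X_R$ in $G[R]$.

Start with $X_0=\{x\}$. As long as some red boundary vertex $r_i$ is at distance at least $3$ from $X_{i-1}$ in $G[R]$, take a shortest path $A_i$ from $r_i$ to $x$ in $G[R]$ and put $X_i=X_{i-1}\cup V(A_i)$. Each $A_i$ has at most six vertices. So it is enough to show that the process cannot run for $t=12d(d+1)+2$ steps. Suppose that it does.

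Let $F_i$ be the set of the first three vertices of $A_i$. It avoids $X_{i-1}$, so the sets $F_i$ are pairwise disjoint. Let $W_i$ be a shortest path in $G[B]$ from some blue neighbour of $r_i$ to $y$. It has at most six vertices. Call a pair $i<j$ {\it bad} if
\begin{itemize}
\item[(a)] a vertex of $F_i$ has a neighbour on $W_j$, or
\item[(b)] a blue neighbour of $r_j$ has a neighbour on $A_i$.
\end{itemize}
For each $j$, at most $6d$ indices $i$ satisfy (a). For each $i$, at most $6d^2$ indices $j$ satisfy (b). As $6d(d+1)t<\binom{t}{2}$, some pair $i<j$ is not bad.

The set $V(A_i)\cup V(W_j)\cup\{r_j\}$ is connected. Take a shortest path from $r_i$ to $r_j$ inside it. By its choice, $r_j$ has no neighbour on $A_i$. As (a) fails, the path starts with the first four vertices of $A_i$. As (b) fails, it ends with two blue vertices followed by $r_j$. So it is an induced path on at least seven vertices, a contradiction. \qed
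\end{proof}

\noindent
Fix an anchor $X$ of constant size. For a vertex $z$, let $\Lambda(z)=N(z)\cap N[X]$. We call $z$ a {\it link} if $z\notin N[X^+]$ and $\Lambda(z)$ contains at least one and at most $d$ vertices of each colour. The definition gives the following.
\begin{itemize}
\item[(L1)] A link $z$ has no neighbour in $X$. Its red neighbours are anticomplete to $X_B$, and its blue neighbours are anticomplete to $X_R$. Every vertex of $\Lambda(z)$ has a neighbour of its own colour in $X$.
\end{itemize}
Two distinct links $z,z'$ are {\it independent} if they are non-adjacent, $\Lambda(z)\cap\Lambda(z')=\emptyset$, and no bichromatic edge joins $\Lambda(z)$ to $\Lambda(z')$. The set $C(z)=\{z\}\cup\Lambda(z)^+$ has constant size, and every link outside $N[C(z)]$ is independent of $z$.
\begin{itemize}
\item[(L2)] Let $z,z'$ be independent links, and let $u\in\Lambda(z)$ and $v\in\Lambda(z')$ have different colours. Then there is an induced path $zu\cdots vz'$ on at least six vertices whose other vertices lie in $X$.
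\end{itemize}
Indeed, take a shortest path from $u$ to $v$ with interior in $X$. The vertices $u$ and $v$ are non-adjacent, and by (L1) they have no common neighbour in $X$.

A vertex is {\it remote} if its distance from $X$ is at least $3$. Only links need real work, as the next lemma shows.

\begin{lemma}\label{l-deduce}
Let $Y\supseteq X^+$ and let $U$ be the set of links outside $N[Y]$. Given $X$, $Y$ and the colours on $N[Y]$, we can compute $U$ in polynomial time. If the colours on $U$ are also given, or if no vertex of $U$ has a remote neighbour, we can compute the colours on $V\setminus U$ in polynomial time.
\end{lemma}

\begin{proof}
The first statement is immediate. Let $z\notin N[Y]\cup U$ be at distance $2$ from $X$. As $z$ is not a link, either $\Lambda(z)$ contains more than $d$ vertices of one colour, or all its vertices have one colour. In both cases $z$ has that colour. In the second case this holds because $X$ is an anchor.

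No remote vertex is a boundary vertex, again because $X$ is an anchor. So each component of the graph induced by the remote vertices has the same colour as all its neighbours. It has at least one neighbour, and under either assumption we know the colour of this neighbour. \qed
\end{proof}

\begin{theorem}\label{t-p6}
For every $d\geq 2$, \dcut{} is polynomial-time solvable for $P_6$-free graphs.
\end{theorem}

\begin{proof}
Suppose that $G$ is $P_6$-free. By (L2), no two links are independent. Put $Y=X^+$ if there is no link, and $Y=X^+\cup C(z)$ for an arbitrary link $z$ otherwise. Then every link lies in $N[Y]$. We guess $X$ and $Y$ and recover $(R,B)$ by Lemma~\ref{l-deduce}. \qed
\end{proof}

\noindent
We now turn to $H=P_7$, where many pairwise independent links may exist.

\begin{lemma}\label{l-local}
There is a set $Y\supseteq X^+$ of constant size such that the set $U$ of links outside $N[Y]$ satisfies one of the following.
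\begin{itemize}
\item[(i)] All vertices of $U$ have the same colour.
\item[(ii)] For each $z\in U$, every neighbour $w$ of $z$ is adjacent to all vertices of $\Lambda(z)$ whose colour differs from that of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a link $z$ {\it defective} if $\Lambda(z)$ contains a red and a blue vertex that are non-adjacent. Starting from $Y=X^+$, we repeatedly choose a link $z$ outside $N[Y]$ and add $C(z)$ to $Y$. We first choose a link $z_0$, which we take to be defective if any link is. We then choose $d+2$ blue links and $d+2$ red links. If one of these choices is impossible, then (i) holds for the current set $Y$.

Assume that all choices succeed, and call the chosen links {\it witnesses}. They are independent of each other and of every link in $U$. Suppose that (ii) fails. By symmetry, there are $z\in U$, a blue vertex $v\in\Lambda(z)$ and a red neighbour $w$ of $z$ with $wv\notin E$.

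\begin{nclaim}\label{c-wit}
Let $z',z''$ be distinct witnesses, let $v'\in\Lambda(z')$ be blue and let $u''\in\Lambda(z'')$ be red. If $w$ is adjacent to none of $z',z'',v'$, then $wu''\notin E$.
\end{nclaim}

\begin{claimproof}
Suppose that $wu''\in E$. Join $v'$ to $v$ by a shortest path with interior in $X_B$, possibly a single edge. By (L1) and independence, $z'v'\cdots vzwu''z''$ is an induced path. It has at least seven vertices, a contradiction.
\end{claimproof}

\noindent
{\bf Case 1.} $w\notin N[X]$.\\
Pair each blue witness with a blue vertex in its set $\Lambda$. This gives $d+2$ disjoint pairs of blue vertices. As $w$ is red, two of these pairs are anticomplete to $w$. By Claim~\ref{c-wit}, there are a witness $z''$ and a red vertex $u''\in\Lambda(z'')$ that are both non-adjacent to $w$. Now $w$ extends the path $zv\cdots u''z''$ of (L2) to an induced path on at least seven vertices, a contradiction.

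\medskip\noindent
{\bf Case 2.} $w\in N[X]$.\\
Here $w\in\Lambda(z)$, so $z$ is defective, and hence so is $z_0$. Let $u_0,v_0\in\Lambda(z_0)$ be non-adjacent, with $u_0$ red and $v_0$ blue. By independence, Claim~\ref{c-wit} applies with $z''=z_0$ and any other witness $z'$, so $wu_0\notin E$. The same argument with the colours exchanged gives $vv_0\notin E$. Join $w$ to $u_0$ by a shortest path with interior in $X_R$. This interior is non-empty, so $vzw\cdots u_0z_0v_0$ is an induced path on at least seven vertices, a contradiction. \qed
\end{proof}

\head{Ladders.}
Put $k=6d+8$. A {\it ladder} for $(R,B)$ consists of $k$ vertex-disjoint triangles $u_iv_iz_i$ such that
\begin{itemize}
\item $\{u_1,\ldots,u_k\}$ is a red clique and $\{v_1,\ldots,v_k\}$ is a blue clique;
\item there are no other edges between distinct triangles; and
\item no vertex of $G$ is adjacent to two of $z_1,\ldots,z_k$.
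\end{itemize}

\begin{lemma}\label{l-noladder}
There is a polynomial-time algorithm that finds a $d$-colouring of $G$ if $(R,B)$ has no ladder.
\end{lemma}

\begin{proof}
We guess $X$ and the set $Y$ of Lemma~\ref{l-local}. If (i) holds, we try both colours for $U$ and apply Lemma~\ref{l-deduce}. Assume that (ii) holds. For each $z\in U$, fix a red vertex $u(z)$ and a blue vertex $v(z)$ in $\Lambda(z)$. Every red neighbour of $z$ is adjacent to $v(z)$, and every blue neighbour of $z$ is adjacent to $u(z)$. In particular, $u(z)v(z)\in E$, the degree of $z$ is at most $2d$, and $z$ has no remote neighbour. By Lemma~\ref{l-deduce}, we know the colours on $V\setminus U$.

We can now compute the following spanning subgraph $\Gamma$ of $G[N[U]]$. Its edges are the edges with an end in $U$ and the bichromatic edges inside $N(U)$. The maximum degree of $\Gamma$ is at most $\Delta=2d^3+d$. To see this, let $w\in N(U)$ be red, say, and let $z\in U$ be adjacent to $w$. There are at most $d$ possibilities for $v(z)$, then at most $d$ for $u(z)$, and then at most $2d$ for their common neighbour $z$.

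\begin{nclaim}\label{c-small}
Every component of $\Gamma$ has at most $(k+2)\Delta^{26}$ vertices.
\end{nclaim}

\begin{claimproof}
Let $F$ be the vertex set of a larger component. Call $z,z'\in U$ {\it far} if their distance in $\Gamma$ is at least $4$. In that case $N[z]$ and $N[z']$ are disjoint, and every edge of $G$ between them is a monochromatic edge inside $N(U)$.

There are far vertices $z_1,z_2\in F\cap U$ with an edge of $G$ between $N[z_1]$ and $N[z_2]$. Otherwise the ends of every edge of $G[F]$ would be at distance at most $5$ in $\Gamma$. Since $G[F]$ has diameter at most $5$, the component would have diameter at most $25$ in $\Gamma$, and hence at most $\Delta^{26}$ vertices.

A ball of radius $4$ in $\Gamma$ has at most $\Delta^5$ vertices, and every vertex of $F$ is within distance $1$ of $F\cap U$ in $\Gamma$. So we can greedily extend $z_1,z_2$ to pairwise far vertices $z_1,\ldots,z_{k+2}\in F\cap U$. Write $u_i=u(z_i)$ and $v_i=v(z_i)$. For distinct $h,i,j$ we have:
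\begin{itemize}
\item[$(*)$] If a red neighbour $w$ of $z_h$ is adjacent to a red neighbour $w'$ of $z_i$, then $v_iv_j\in E$.
\end{itemize}
Indeed, if $v_iv_j\notin E$, join $v_i$ to $v_j$ by a shortest path with interior in $X_B$. As $w'v_i\in E$, we obtain from (L1) and farness that $z_hww'v_i\cdots v_jz_j$ is an induced path on at least seven vertices. Statement $(*)$ also holds with the colours exchanged, with conclusion $u_iu_j\in E$.

By symmetry, assume that the edge between $N[z_1]$ and $N[z_2]$ has red ends. By $(*)$, we have $v_2v_i\in E$ for all $i\geq 3$. Applying the exchanged form of $(*)$ to these edges shows that $\{u_3,\ldots,u_{k+2}\}$ is a clique. Applying $(*)$ to the edges of this clique shows that $\{v_3,\ldots,v_{k+2}\}$ is a clique. So the triangles $u_iv_iz_i$ with $i\geq 3$ form a ladder, a contradiction.
\end{claimproof}

\noindent
If a vertex lies in a component $F$ of $\Gamma$, then all its neighbours in $U$ lie in $F$. So we treat the components separately. For each $F$, we try the constantly many colourings of $F\cap U$ and select one in which every vertex of $F$ has at most $d$ opposite neighbours in $G$. One exists because of $(R,B)$. Both colours occur in $X$, so the result is a $d$-colouring. \qed
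\end{proof}

\head{From ladders to $d$-systems.}
In the presence of a ladder, we reduce to the following problem. We are given a set of red {\it points}, a set of blue points, an integer {\it capacity} $\kappa(p)$ for each point $p$, and a set of {\it items}. Each item $z$ {\it contains} a non-empty set $R(z)$ of red points and a non-empty set $B(z)$ of blue points. Put $S(z)=R(z)\cup B(z)$.

Two items {\it meet} if they contain a common point, and they are {\it twins} if they contain the same points. An item $z$ is {\it large} if $|S(z)|\geq d+1$, and {\it small} otherwise. The {\it span} $D(p)$ of a point $p$ is the set of points of the other colour that lie in a common item with $p$. These data form a {\it $d$-system} if
\begin{itemize}
\item[(S1)] $\kappa(p)+|D(p)|\leq d$ for every point $p$; and
\item[(S2)] every small item belongs to a class of at least $d+1$ twins.
\end{itemize}
Suppose that the items are coloured red and blue. A red item {\it loads} its blue points, and a blue item loads its red points. A point $p$ is {\it overloaded} if more than $\kappa(p)$ items load it. A {\it solution} is a colouring of the items with no overloaded point. It need not use both colours.

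\begin{lemma}\label{l-ladder}
Given a ladder for $(R,B)$, we can in polynomial time either find a $d$-colouring of $G$, or construct a $d$-system that has a solution and whose every solution yields a $d$-colouring of $G$.
\end{lemma}

\begin{proof}
Let $K$ be the set of vertices with more than $d$ neighbours among $u_1,\ldots,u_k$. Define $K'$ in the same way from $v_1,\ldots,v_k$, and let $Z=V\setminus(K\cup K')$. Then $K\subseteq R$ and $K'\subseteq B$. Moreover, $u_i\in K$ and $v_i\in K'$ for all $i$.

We say that a vertex $p$ {\it spoils} the index $i$ if one of the following holds: $p\in\{u_i,v_i,z_i\}$; $pz_i\in E$; $p\notin K$ and $pu_i\in E$; or $p\notin K'$ and $pv_i\in E$. Each vertex spoils at most $2d+2$ indices. So any three vertices leave at least two indices unspoiled.

\begin{nclaim}\label{c-generic}
Let $w\in K$ be adjacent to $z\in Z$. If neither $w$ nor $z$ spoils $i$, then $wu_i\in E$. The same holds for $K'$ and $v_i$.
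\end{nclaim}

\begin{claimproof}
Suppose that $wu_i\notin E$. As $w\in K$ and $z\notin K$, some $u_h$ is adjacent to $w$ but not to $z$. Choose $j\notin\{h,i\}$ that is spoiled by neither $w$ nor $z$. Then $zwu_hu_iv_iv_jz_j$ is an induced $P_7$, a contradiction.
\end{claimproof}

\begin{nclaim}\label{c-module}
Every component $Q$ of $G[Z]$ is complete to $N(Q)$, and $N(Q)\cap K$ is complete to $N(Q)\cap K'$.
\end{nclaim}

\begin{claimproof}
If the first statement fails, there is an induced path $z'zw$ with $z',z\in Q$ and, say, $w\in K$. Take distinct $i,j$ that are spoiled by none of $z',z,w$. By Claim~\ref{c-generic}, $z'zwu_iv_iv_jz_j$ is an induced $P_7$.

If the second statement fails, there is therefore an induced path $wzw'$ with $w\in K$, $z\in Q$ and $w'\in K'$. Take distinct $i,j$ that are spoiled by none of $w,z,w'$. By Claim~\ref{c-generic}, $z_iu_iwzw'v_jz_j$ is an induced $P_7$.
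\end{claimproof}

\noindent
If some component $Q$ of $G[Z]$ has $|Q|\leq d$ and $|N(Q)|\leq d$, we return the $d$-colouring $(Q,V\setminus Q)$. Assume that there is no such component. Colour $K$ red and $K'$ blue. Give every component whose neighbours all have the same colour that colour, which creates no bichromatic edge.

The vertices of the remaining components are the items. The red points are the vertices of $K$ and the blue points are those of $K'$. We put $R(z)=N(z)\cap K$ and $B(z)=N(z)\cap K'$. The capacity of a point is $d$ minus its number of opposite neighbours in $K\cup K'$. By Claim~\ref{c-module}, every point is adjacent to its whole span, which gives (S1). The items in a component $Q$ are twins, and $|Q|>d$ or $|N(Q)|>d$, which gives (S2).

The restriction of $(R,B)$ to the items is a solution. Conversely, take any solution. Every vertex of $K\cup K'$ then has at most $d$ opposite neighbours. Let $z$ be an item in a component $Q$, say a red one, and let $u\in R(z)$. The blue neighbours of $z$ lie in $Q\cup B(z)$, so they are all adjacent to the red vertex $u$. Hence there are at most $d$ of them, and we have a $d$-colouring of $G$. \qed
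\end{proof}

\head{Solving $d$-systems for $d\leq 7$.}
To {\it fix} an item to a colour means to delete it and to decrease by $1$ the capacity of each point that it loads in this colour. Fixing preserves (S1), and it cannot create a solution if there was none. We call it {\it safe} if it also preserves the existence of a solution. Whenever a capacity becomes negative, we report that there is no solution.

An item that contains a red point $u$ and a blue point $v$ loads one of them. So if there is a solution, then
\begin{equation}\label{e-pair}
|\{z : u,v\in S(z)\}|\;\leq\;\kappa(u)+\kappa(v)\;\leq\;2d-|D(u)|-|D(v)|.
\end{equation}

\begin{lemma}\label{l-small}
Let $d\leq 7$. In polynomial time, we can safely fix items of a $d$-system until all remaining items are large.
\end{lemma}

\begin{proof}
Each step below fixes entire twin classes, so (S2) is preserved. If a point of capacity $0$ lies in some items, we fix them all to its colour. We may therefore assume that every point of an item has capacity at least $1$, and so has a span of size at most $d-1$. Every large item then has at least two points of each colour.

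Let $Q$ be a twin class of small items, so $|Q|\geq d+1$. Suppose that no blue point of $Q$ lies in an item outside $Q$. Then it is safe to fix as many items of $Q$ red as the capacities of these points allow, and the others blue. The same applies with the colours exchanged.

Otherwise, a red point $u$ of $Q$ lies in an item $z\notin Q$, and a blue point $v$ of $Q$ also lies in an item outside $Q$. Assume that there is a solution. We have $v\notin S(z)$. Indeed, if $z$ contained $v$ and were large, then~\eqref{e-pair} would give $|Q|\leq d-1$. If it were small, then $2d+2$ items would contain $u$ and $v$, which also contradicts~\eqref{e-pair}.

If $z$ is large, then $|D(u)|\geq 3$, so $\kappa(u)\leq d-3$. If $z$ is small, then $\kappa(u)\leq d-2$. In that case at least two items of the class of $z$ are blue in the solution, since the blue points of $z$ have capacity at most $d-1$. Either way, at most $d-3$ items of $Q$ are blue. By symmetry, at most $d-3$ are red. Hence $d+1\leq|Q|\leq 2d-6$. This forces $d=7$ and $|Q|=8$, with four items of each colour. So it is safe to fix $\lfloor|Q|/2\rfloor$ items of $Q$ red and the others blue. \qed
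\end{proof}

\noindent
From now on all items are large. We may assume that at most $2d$ items contain any given red point and blue point, as otherwise there is no solution by~\eqref{e-pair}. Then every point lies in at most $2d^2$ items, so every item meets only constantly many others.

For a set of items, we consider the {\it subsystem} obtained by discarding all other items and keeping the capacities. The {\it local subsystem} of $z$ consists of $z$ and the items that meet $z$. It has constant size. We use the following rules and their versions with the colours exchanged.
\begin{itemize}
\item[{\bf R1.}] If no solution of the local subsystem of $z$ colours $z$ blue, fix $z$ red.
\item[{\bf R2.}] If every $v\in B(z)$ lies in at most $\kappa(v)$ items, fix $z$ red.
\item[{\bf R3.}] If two twins contain a red point of capacity $1$, fix one of them red.
\item[{\bf R4.}] If R1 applies to no item and $|B(z)|=2$, fix $z$ red.
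\end{itemize}
Rules R1 and R2 are clearly safe. Rule R3 is safe because one of the twins must be red and twins are interchangeable.

Suppose that R1 applies to no item. Then all points of items have capacity at least $1$ and spans of size at most $d-1$. Consequently:
\begin{itemize}
\item[(F)] Every item $z$ has at least two points of each colour. If $|B(z)|\leq 3$, then $|R(z)|\geq d-2$. If $|B(z)|=2$, then $|R(z)|=d-1$, and both blue points of $z$ have capacity $1$ and span $R(z)$.
\end{itemize}

\begin{lemma}\label{l-r4}
If $d\leq 7$, then R4 is safe.
\end{lemma}

\begin{proof}
Let $B(y)=\{e_1,e_2\}$, and let $\sigma$ be a solution in which $y$ is blue. We construct a solution in which $y$ is red. As R1 does not apply, the local subsystem of $y$ has a solution $\tau$ in which $y$ is red. By (F), every other item that contains $e_1$ or $e_2$ is blue in $\tau$ and has all its red points in $R(y)$. Moreover, each $e_i$ lies in at most one item that is red in $\sigma$.

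Change $\sigma$ by colouring $y$ red and these at most two red items blue. The result is a solution, unless there are two distinct such items $w_1$ and $w_2$, containing $e_1$ and $e_2$ respectively, and some point of $M=R(w_1)\cap R(w_2)$ becomes overloaded. Assume that this happens. Both $w_1$ and $w_2$ are blue in $\tau$, so every $m\in M$ has $\kappa(m)\geq 2$ and hence $|D(m)|\leq 5$.

Let $J_i=B(w_i)\setminus\{e_i\}$ and $J=J_1\cup J_2$. The sets $J_i$ are non-empty and avoid $\{e_1,e_2\}$. Since $J\cup\{e_1,e_2\}\subseteq D(m)$ for $m\in M$, we have $|J|\leq 3$.

\begin{nclaim}\label{c-J}
We have $|J|\geq 2$. If $|J|=2$, then every $g\in J$ has span $M$ and lies in no item, other than $w_1$ and $w_2$, that is red in $\sigma$.
\end{nclaim}

\begin{claimproof}
If $|J_i|=1$, then its point has capacity $1$ by (F). So it does not lie in $J_{3-i}$, as $w_1$ and $w_2$ are both red in $\sigma$. Hence $|J|\geq 2$, and if $|J|=2$, then either $J_1,J_2$ are disjoint singletons or $J_1=J_2=J$.

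In the first case, $R(w_1)=R(w_2)=R(y)$ and the claim follows from (F). In the second case, each $g\in J$ has $\kappa(g)\geq 2$, so $|D(g)|\leq d-2$. As $|R(w_i)|\geq d-2$, we get $D(g)=R(w_1)=R(w_2)=M$ and $\kappa(g)=2$.
\end{claimproof}

\noindent
Call an item $t\neq y$ {\it critical} if it contains a point of $M$, is blue in $\sigma$ and is red in $\tau$. A critical item $t$ avoids $e_1$ and $e_2$. Looking at the span of one of its points in $M$, we find that $|B(t)\cup J|\leq 3$. Therefore $B(t)\cap J\neq\emptyset$ and $|R(t)|\geq d-2$. If $|J|=2$, then also $R(t)\subseteq M$ by Claim~\ref{c-J}.

The changed colouring agrees with $\tau$ on $y,w_1,w_2$, and $\tau$ overloads no point of $M$. So the overloaded point lies in a critical item $t$. Let $\rho$ be obtained from $\sigma$ by colouring $y$ and $t$ red and $w_1$ and $w_2$ blue. Only the points of $M\setminus R(t)$ and of $B(t)\setminus J$ can have a higher load in $\rho$ than in $\sigma$. We show that none of them is overloaded.

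\medskip\noindent
{\bf Case 1.} $\rho$ overloads some $m'\in M\setminus R(t)$.\\
As before, $m'$ lies in a critical item $t'$, and $t'\neq t$. The items $t$ and $t'$ have a common blue point. If $|J|=3$, this holds because $B(t)$ and $B(t')$ are subsets of $J$ of size at least $2$. If $|J|=2$, then $R(t)\subseteq M\setminus\{m'\}$ has size at most $d-2$. So $|B(t)|=3$ and $J\subseteq B(t)$, while $B(t')$ meets $J$.

The common blue point is loaded twice in $\tau$, so its span has size at most $d-2$. But the span contains $R(t)\cup\{m'\}$, a contradiction.

\medskip\noindent
{\bf Case 2.} $\rho$ overloads some $h\in B(t)\setminus J$.\\
Then $|J|=2$, so $R(t)\subseteq M$. As $\kappa(h)\geq 1$, the point $h$ lies in an item $r$ that is red in $\sigma$, and $r\notin\{w_1,w_2\}$. The sets $R(r)$ and $R(t)$ have sizes at least $2$ and $d-2$ and lie in $D(h)$, which has size at most $d-1$. So they share a point $m''\in M$.

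The span of $m''$ contains the five points of $\{e_1,e_2,h\}\cup J$, and hence no others. Thus $r$ has a second blue point in $\{e_1,e_2\}\cup J$. By Claim~\ref{c-J} and the choice of $w_1,w_2$, these points lie in no further item that is red in $\sigma$. This is a contradiction.

\medskip\noindent
Hence $\rho$ is a solution in which $y$ is red. \qed
\end{proof}

\begin{lemma}\label{l-system}
Let $d\leq 7$. In polynomial time, we can find a solution of a $d$-system or conclude that it has none.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l-small}, and then R1--R4 until none of them applies. Now every item is large and has at least three points of each colour.

Consider two distinct items that meet. We call the pair {\it one-sided} if all its common points have the same colour. Otherwise, we call it {\it tight} if all its common points have capacity $1$, and {\it loose} if not. We record three facts.
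\begin{itemize}
\item[(a)] Let $z,w$ be one-sided with a common red point $p$. Then $6\leq|B(z)|+|B(w)|\leq|D(p)|\leq d-\kappa(p)$. So $d=7$, $\kappa(p)=1$, $|B(z)|=|B(w)|=3$ and $D(p)=B(z)\cup B(w)$. The same holds with the colours exchanged.
\item[(b)] If $z,w$ is tight, then $|S(z)\cup S(w)|\leq 2d-2$. If $z,w$ is loose, then $|S(z)\cup S(w)|\leq 2d-3$. This holds because the union lies in $D(u)\cup D(v)$ for any common red point $u$ and common blue point $v$.
\item[(c)] If two items share a red point $u$ and a blue point $v$, both of capacity $1$, then no third item contains $u$ or $v$. Indeed, the two items always exhaust both capacities, so R1 would apply to the third item.
\end{itemize}

\begin{nclaim}\label{c-tight}
No item lies in both a tight pair and a loose pair.
\end{nclaim}

\begin{claimproof}
Let $z,w$ be tight and let $z,y$ be loose. By (b), we have $|S(z)\setminus S(w)|\leq d-3\leq 4$ and $|S(z)\cap S(y)|\geq 2(d+1)-(2d-3)=5$. So $y$ contains a common point of $z$ and $w$, contrary to (c).
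\end{claimproof}

\begin{nclaim}\label{c-trans}
If $z,w$ and $w,y$ are loose pairs and $z\neq y$, then $z,y$ is a loose pair.
\end{nclaim}

\begin{claimproof}
By (b), each of $z$ and $y$ misses at most $d-4$ points of $w$. As $2(d-4)<d+1$, the three items have a common point $u$, say a red one. The pair $z,y$ is not tight by Claim~\ref{c-tight}. Suppose that it is one-sided. By (a), we have $d=7$, all points of $R(z)\cap R(y)$ have capacity $1$, and $B(w)\subseteq D(u)=B(z)\cup B(y)$. Moreover, $|R(z)|,|R(y)|\geq 5$.

Let $v\in B(w)\cap B(z)$. As $y$ contains $u$, fact (c) gives $\kappa(v)\geq 2$. Hence $\kappa(v)=2$ and $D(v)=R(z)$ has size $5$. The analogous statement holds for the points of $B(w)\cap B(y)$. Both intersections are non-empty, so $R(w)\subseteq R(z)\cap R(y)$.

Suppose that $v$ lies in an item $g\notin\{z,w\}$. Note that $g\neq y$. The sets $R(g)$ and $R(w)$ have size at least $3$ and lie in $D(v)$, so they share a point. This point has capacity $1$ and lies in $z,w,g,y$. Colouring $y$ blue therefore forces $z,w,g$ to be red, which overloads $v$. So R1 applies to $y$, a contradiction.

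By symmetry between $z$ and $y$, every blue point of $w$ has capacity $2$ and lies in exactly two items. But then R2 applies to $w$, a contradiction.
\end{claimproof}

\noindent
By Claim~\ref{c-trans}, the items split into {\it clusters} such that two distinct items form a loose pair exactly if they lie in the same cluster. A cluster is contained in the local subsystem of each of its members. So it has constant size and, as R1 does not apply, it has a solution. A point that is shared by two clusters has capacity $1$, by (a) and the definition of a tight pair.

Consider a cluster with at least two items. By Claim~\ref{c-tight}, its members meet outside items only in one-sided pairs. Call a member a {\it red port} if it shares a red point with an outside item, and a {\it blue port} if it shares a blue point with one. By (a), ports exist only if $d=7$. A red port has exactly three blue points and a blue port has exactly three red points, so no large item is both. A port is {\it quiet} in a colouring if it is a red port coloured red or a blue port coloured blue. A quiet port loads no point that it shares with another cluster.

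\begin{nclaim}\label{c-ports}
In a solution of a cluster, at most one red port and at most one blue port are quiet.
\end{nclaim}

\begin{claimproof}
Suppose that two red ports $z,z'$ are both red. They share a blue point $v$, so $\kappa(v)\geq 2$ and $|D(v)|\leq 5$. As both have at least five red points, $R(z)=R(z')$. Let $p\in R(z)$ lie in an outside item $o$. Both $z,o$ and $z',o$ are one-sided, so (a) gives $\kappa(p)=1$ and $B(z)=D(p)\setminus B(o)=B(z')$. Then R3 applies to $z$ and $z'$, a contradiction. The argument for blue ports is symmetric.
\end{claimproof}

\noindent
We build an instance of {\sc $2$-Satisfiability} whose variables are the colours of the items. It has two kinds of clauses.
\begin{enumerate}
\item Two items from different clusters are not both blue if they share a red point, and not both red if they share a blue point.
\item For every set $L$ of one or two ports of a cluster, if no solution of the cluster makes all of $L$ quiet, then not all of $L$ is quiet.
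\end{enumerate}
The instance can be built in polynomial time, and every solution of the system satisfies it. Conversely, let $\phi$ satisfy it. Consider a cluster with at least two items, and let $L$ be the set of its ports that are quiet in $\phi$. Any three ports include two of the same kind, so Claim~\ref{c-ports} and the clauses of type~2 give $|L|\leq 2$. These clauses also show that some solution of the cluster makes all of $L$ quiet. We colour the cluster according to this solution. Clusters with one item keep their colour from $\phi$.

No point that belongs to a single cluster is now overloaded. A point that is shared by several clusters is loaded only by items that load it in $\phi$. By the clauses of type~1, these items lie in a single cluster, and so they do not overload it. Hence we have a solution. As {\sc $2$-Satisfiability} is solvable in linear time~\cite{APT79}, the lemma follows. \qed
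\end{proof}

\begin{theorem}\label{t-p7}
For $2\leq d\leq 7$, \dcut{} is polynomial-time solvable for $P_7$-free graphs.
\end{theorem}

\begin{proof}
We first run the algorithm of Lemma~\ref{l-noladder}. We then branch over the $O(n^{3k})$ candidates for a ladder, and in each branch we apply Lemmas~\ref{l-ladder} and~\ref{l-system}. If the graph has a $d$-cut, it has a connected $d$-colouring by Lemma~\ref{l-conn}. The first stage succeeds if this colouring has no ladder, and the second stage succeeds if it has one. \qed
\end{proof}

\section{NP-Completeness Results}\label{s-np}

Membership of \dcut{} in \NP{} is clear. We first show that the bound in Theorem~\ref{t-p7} is best possible, unless ${\sf P}=\NP$. Like the graph used for $3P_2$ in~\cite{LMPS24}, our graph consists of two cliques and an independent set. To avoid $P_7$, we make the neighbourhood of each vertex in the independent set a clique, and this calls for different gadgets.

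\begin{theorem}\label{t-p7hard}
For every $d\geq 8$, \dcut{} is \NP-complete for graphs that are both $P_7$-free and $3P_2$-free.
\end{theorem}

\begin{proof}
We reduce from {\sc $3$-Satisfiability}, after a standard preprocessing step. Replace the occurrences of each variable $x$ by new variables $x_1,\ldots,x_t$, and add the clauses $\overline{x_i}\vee x_{i+1}$, with indices modulo $t$. Then exchange $x_i$ and $\overline{x_i}$ throughout whenever $x_i$ occurs negatively in its original clause. Now every clause has two or three distinct literals, every variable has two positive occurrences and one negative occurrence, and negative literals occur only in clauses of size $2$.

We construct a graph $G$ from two cliques $K$, $K'$ and an independent set $I$.
\begin{itemize}
\item For each clause $C$, add a set $R_C$ of $d-1$ vertices to $K$ and a set $B_C$ of three vertices to $K'$. Select distinct vertices $p_{C,\ell}\in R_C$ for the literals $\ell\in C$. For each $\ell\in C$, add a vertex $z_{C,\ell}$ to $I$ with neighbourhood $(R_C\setminus\{p_{C,\ell}\})\cup B_C$.
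\item For each variable $x$, add a set $R_x$ of $d-4$ vertices to $K$. Add a set $B_x$ of three vertices and one further vertex $b_x$ to $K'$. Add a vertex $y_x$ to $I$ that is adjacent to $R_x\cup B_x$ and to the two vertices of the form $p_{C,x}$. Add a vertex $y_{\overline{x}}$ to $I$ that is adjacent to $R_x\cup B_x\cup\{b_x\}$ and to the vertex of the form $p_{C,\overline{x}}$.
\item Join a vertex of $K$ to a vertex of $K'$ if they have a common neighbour in $I$.
\item At this point $p_{C,\ell}$ has six neighbours in $K'$ if $\ell$ is positive, and seven if $\ell$ is negative. As $d\geq 8$, this number is at most $d+1-|C|$. Raise it to exactly $d+1-|C|$ by adding new vertices to $K'$ whose only neighbour outside $K'$ is $p_{C,\ell}$.
\item Add $2d+1$ further vertices to each of $K$ and $K'$, with no neighbours outside their clique.
\end{itemize}
The graph $G$ is connected. Every edge has an end in $K$ or $K'$, so $G$ is $3P_2$-free. The neighbourhood of each vertex in $I$ is a clique, so an induced path can contain vertices of $I$ only at its ends. It also contains at most two vertices from each of $K$ and $K'$. Hence $G$ is $P_7$-free.

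In a $d$-colouring, $K$ and $K'$ are monochromatic. Every vertex of $I$ has exactly $d+1$ neighbours, so if the two cliques had the same colour, all of $G$ would have it. We may thus assume that $K$ is red and $K'$ is blue.

Consider any colouring of $I$. Each vertex of $I$ has at most $d$ neighbours in each clique. Each vertex of $K\cup K'$, other than the vertices $p_{C,\ell}$ and those in the sets $B_C$ and $B_x$, has at most $d$ neighbours outside its own clique. The vertices in $B_C$ and $B_x$ have exactly $d-1$ neighbours in $K$. The vertex $p_{C,\ell}$ has $d+1-|C|$ neighbours in $K'$ and $|C|$ neighbours in $I$. Therefore we have a $d$-colouring if and only if
\begin{itemize}
\item[(a)] for each clause $C$, at most one vertex $z_{C,\ell}$ is red;
\item[(b)] for each variable $x$, at most one of $y_x$ and $y_{\overline{x}}$ is red; and
\item[(c)] for each clause $C$ and each $\ell\in C$, either $y_\ell$ is red or $z_{C,\ell'}$ is red for some $\ell'\in C\setminus\{\ell\}$.
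\end{itemize}
Given a satisfying assignment, colour $y_\ell$ red for every true literal $\ell$. For each clause $C$, colour $z_{C,\ell}$ red for one true literal $\ell\in C$. Colour the rest of $I$ blue. Then (a)--(c) hold.

Conversely, assume (a)--(c). By (b), some assignment makes every literal $\ell$ with red $y_\ell$ true. By (a), each clause $C$ has a literal $\ell$ such that $z_{C,\ell'}$ is blue for all $\ell'\neq\ell$. By (c), $y_\ell$ is red, so $C$ is satisfied. \qed
\end{proof}

\noindent
We can now complete the classification.

\medskip\noindent
{\it Proof of Theorem~\ref{t-main}.}
The polynomial cases follow from Theorems~\ref{t-2p4}, \ref{t-p6} and~\ref{t-p7} and Lemma~\ref{l-p1}. For the other cases, Theorem~\ref{t-known} allows us to assume that $H$ is a disjoint union of paths with no induced $3P_2$. Then at most two components of $H$ have an edge.

If there are two such components, each has at most four vertices, because $2P_2\ssi P_5$. So $H\ssi sP_1+2P_4$ for some $s$. If there is at most one, it has at most seven vertices, because $3P_2\ssi P_8$. So $H\ssi sP_1+P_6$ or $H=sP_1+P_7$ for some $s$. The only case not covered by the algorithms is $H=sP_1+P_7$ with $d\geq 8$, and it is \NP-complete by Theorem~\ref{t-p7hard}. \qed

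\medskip\noindent
We finish with line graphs. As in the proof for $d\geq 3$ in~\cite{LMPS24}, we colour the edges of a root graph and represent variables by cliques. The idea of asking for a non-constant solution of not-all-equal constraints was used for claw-free graphs in~\cite{AELPS25}.

\medskip\noindent
{\it Proof of Theorem~\ref{t-line}.}
We reduce from {\sc Not-All-Equal Satisfiability} with three distinct positive literals per clause, which is \NP-complete~\cite{Sc78}. Take two symbols $T$ and $F$, and two symbols $x$ and $x'$ for each variable $x$. Each symbol is to be coloured red or blue. The constraint $(c;a,b)$ requires that $c$ has the same colour as at least one of $a$ and $b$. For each variable $x$ we impose
\[
(x;T,F),\qquad (x';T,F),\qquad (T;x,x'),\qquad (F;x,x'),
\]
and for each clause $\{x,y,z\}$ we impose $(x';y,z)$.

If $T$ and $F$ have the same colour, then so do all symbols. If they differ, the four displayed constraints say exactly that $x$ and $x'$ differ. A clause constraint then says that $x,y,z$ do not all have the same colour. So the formula is a yes-instance if and only if the constraints have a solution that uses both colours.

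Construct a graph $G$ with a clique $Q_s$ on six vertices for each symbol $s$. For each constraint $(c;a,b)$, add two adjacent new vertices $p$ and $q$. Join $p$ to two vertices of $Q_a$ and one vertex of $Q_c$. Join $q$ to two vertices of $Q_b$ and one vertex of $Q_c$. Then $G$ is connected, and hence so is its line graph $L(G)$. A red-blue $2$-colouring of $L(G)$ is a colouring of the edges of $G$ with both colours in which each edge is adjacent to at most two edges of the other colour.

Suppose that $G$ has such an edge colouring. If three edges at a vertex have the same colour, then all edges at that vertex have it. Every vertex of $Q_s$ has degree at least $5$, so all edges with an end in $Q_s$ have one colour. Give this colour to $s$. Consider a constraint $(c;a,b)$ with vertices $p,q$. The four edges at $p$ either have one colour or split two against two, so $pq$ has the colour of $c$. If both $a$ and $b$ had the other colour, then $pq$ would be adjacent to four edges of the other colour. So the constraint holds. Every edge has the colour of some symbol, so both colours occur on the symbols.

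Conversely, take a solution that uses both colours. Give each edge with an end in $Q_s$ the colour of $s$, and give the edge $pq$ of a constraint $(c;a,b)$ the colour of $c$. The only vertices that see both colours are constraint vertices, and they see each colour twice. At most one of $p$ and $q$ sees both colours. So no edge is adjacent to more than two edges of the other colour. \qed

\section{Conclusions}\label{s-con}

Theorem~\ref{t-main} determines the complexity of \dcut{} on $H$-free graphs for every graph $H$ and every $d\geq 2$. The answer is the same for all these $d$, except when $H$ is $P_7$ plus isolated vertices. Together with~\cite{LMPS24,Mo89}, Theorem~\ref{t-line} shows that \dcut{} on line graphs is polynomial-time solvable for $d=1$ and \NP-complete for all $d\geq 2$.

Two questions remain. First, the classification for $d=1$ is still incomplete; see~\cite{LMO25} for its current state. Do anchors help with {\sc Matching Cut} on $P_t$-free graphs for some $t\geq 9$? Second, the exponents in our running times grow with $d$. Is \dcut{} on $P_6$-free graphs, or on $2P_4$-free graphs, fixed-parameter tractable with parameter $d$?

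\end{document}
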